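\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\GG}{\mathbb{G}}
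\newcommand{\unit}{\mathbf{1}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Dmot}{\mathrm{D}_{\mathrm{mot}}}
\newcommand{\Dan}{\mathrm{D}^{\mathrm{an}}_{\mathrm{mot}}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\et}{\textnormal{\'et}}
\newcommand{\Ber}{\mathcal{M}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\Cat}[1]{\mathsf{#1}}
\newcommand{\Prst}{\Cat{Pr}_{\mathrm{st}}}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Idem}{Idem}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PShv}{PShv}
\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\Spec}{Spec}

\title{Berkovich \texorpdfstring{\(2\)}{2}-motives without \'etale descent}
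\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aoki showed that the \((\infty,2)\)-category of kernels of Scholze's Berkovich motives classifies homologically trivial smooth ring stacks with an absolute value, subject to three further conditions: the Kummer condition, the Artin--Schreier condition, and the homological triviality of the open unit disk.

We remove all three conditions and identify the resulting universal \((\infty,2)\)-category. It comes from an explicit motivic homotopy theory on open subsets of Berkovich affine spaces over~\(\ZZ\). When only the disk condition is kept, it comes from finitary disk-invariant sheaves on Banach rings, with Laurent covers in place of arc~covers. This gives realization functors for normed ring stacks that fail \'etale descent. The same method shows that the stable motivic homotopy category can be built from Zariski sheaves on open subschemes of affine spaces.
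\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

We say ``\(n\)-category'' for ``\((\infty,n)\)-category.'' Schemes and rings are classical, and \(\Cat{QProj}\) is the category of quasiprojective schemes over~\(\ZZ\).

We determine the \(2\)-category freely generated by a homologically trivial smooth ring stack with an absolute value. The background is in Section~\ref{ss:ideas}, the statements are in Section~\ref{ss:results}, and some consequences are in Section~\ref{ss:app}.

\subsection{Ideas}\label{ss:ideas}

Following Simpson and Drinfeld, one can encode a coefficient theory by a single ring stack. Scholze proposed that motivic sheaves should be universal from this point of view, and that his Berkovich motives should correspond to ring stacks with a norm; see~\cite[Section~1]{ScholzeB}. Aoki~\cite{Aoki} formulated and proved both statements.

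We recall the vocabulary of~\cite[Section~4]{Aoki}. Let \(\cat{C}\) be a stable presentably symmetric monoidal \(2\)-category. A \emph{ring stack} is a commutative ring object~\(R\) of \(\CAlg(\cat{C})^{\op}\). Let \(f\colon R\to{*}\) be its projection and \(s\) its zero section. It is \emph{sutured} if \(R^{\times}\) and~\(0\) are complementary open and closed substacks. It is then \emph{smooth} if \(f^{*}\) has a left adjoint~\(f_{\natural}\) with \(f_{\natural}s_{*}\) invertible, and \emph{homologically trivial} if the counit \(f_{\natural}f^{*}\to\id\) is an equivalence. An \emph{absolute value} is a multiplicative map \(N\colon R\to[0,\infty)\) that satisfies the triangle inequality, \(N^{-1}(\{0\})=\{0\}\), and \(N^{-1}((0,\infty))=R^{\times}\). Its existence forces~\(R\) to be sutured. The \emph{Kummer} and \emph{Artin--Schreier} conditions ask that \(x\mapsto x^{l}\) on \(R[1/l]^{\times}\) and \(x\mapsto x^{p}-x\) on \(R/p\) be covers for all primes \(l\) and~\(p\).

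\begin{theorem}[{Aoki~\cite[Theorems~B, C, and~D]{Aoki}}]\label{aoki}
The following hold among stable presentably symmetric monoidal \(2\)-categories.
\begin{enumerate}
\item\label{i:alg} The \(2\)-category of kernels \(2\SH(\ZZ)\) of motivic spectra is free on a homologically trivial smooth sutured ring stack.
\item\label{i:et} Its \'etale version \(2\SH_{\et}(\ZZ)\) is free on such a ring stack satisfying the Kummer and Artin--Schreier conditions.
\item\label{i:ber} The \(2\)-category of kernels \(2\Dmot(\ZZ;\Sph)\) of Berkovich motives is free on a ring stack as in~\eqref{i:et} with an absolute value whose open unit disk is homologically trivial.
\end{enumerate}
\end{theorem}

Statement~\eqref{i:ber} has three hypotheses that \eqref{i:alg} does not have. They exclude even the real line with its usual absolute value. They are also central to the proof in~\cite{Aoki}, which descends to Banach rings with algebraically closed residue fields. We ask what one gets by adding an absolute value to~\eqref{i:alg} and nothing else.

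Our answer starts from the observation that an absolute value supplies a substack of~\(R^{n}\) for each open subset of the Berkovich affine \(n\)-space over~\(\ZZ\). We build a motivic homotopy theory from these open subsets alone, with rational functions as morphisms. On such a small site the localization theorem is easy, and \'etale morphisms take care of themselves once the Tate object is inverted. When disks are contractible, we then show that the passage from rational functions to Banach rings changes nothing.

Analytic motivic theories without \'etale descent are known over a nonarchimedean base. The disk-invariant one is due to Ayoub~\cite{AyoubR} and Ayoub--Gallauer--Vezzani~\cite{AGV}, and the \(\Aff^{1}\)-invariant one to Dahlhausen--Yaylali~\cite{DY}. See Magen~\cite{Magen} for the complex analytic case. These works do not consider ring stacks or the global base~\(\ZZ\). That open subsets of affine spaces generate Berkovich motives was observed in~\cite[Proposition~5.13]{ScholzeB}.

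\subsection{Results}\label{ss:results}

For \(X\in\Cat{QProj}\), let \(X^{\an}\) be its Berkovich analytification over~\(\ZZ\). Its points are the points of~\(X\) equipped with an absolute value on the residue field. We call \(Y\to X\) \emph{elementary} if \(Y\) is isomorphic over~\(X\) to an open subscheme of some~\(\Aff^{n}_{X}\).

\begin{definition}\label{d:shan}
Let \(\Cat{Op}_{X}\) be the category of pairs \((Y,V)\), where \(Y\) is an elementary \(X\)-scheme and \(V\subset Y^{\an}\) is open. A morphism \((Y',V')\to(Y,V)\) is an \(X\)-morphism \(Y'\to Y\) carrying \(V'\) into~\(V\). A family of open immersions \((Y_{i},V_{i})\to(Y,V)\) is a cover if \(V=\bigcup_{i}V_{i}\). We put
\[
\SH^{\an}(X)=\Shv(\Cat{Op}_{X};\Cat{Sp})_{\Aff^{1}}[\TT^{\otimes-1}],
\]
where the subscript selects the \(\Aff^{1}\)-invariant sheaves and \(\TT=\Aff^{1}/\GG_{m}\).
\end{definition}

A \emph{coefficient system} is a functor on \(\Cat{QProj}^{\op}\) satisfying the axioms of Voevodsky and Ayoub. It has six operations and a presentable \(2\)-category of kernels; see Section~\ref{ss:review}. Our main result removes all three hypotheses:

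\begin{Theorem}\label{main_a}
The functor \(\SH^{\an}\) is a coefficient system. Its \(2\)-category of kernels \(2\SH^{\an}(\ZZ)\) is the stable presentably symmetric monoidal \(2\)-category freely generated by a homologically trivial smooth ring stack with an absolute value.
\end{Theorem}

When we keep the disk condition, the answer has a description in the style of~\cite{ScholzeB}.

\begin{definition}\label{d:dan}
For a finitely generated ring~\(A\), let \(\Cat{URing}_{A}\) be the category of uniform Banach rings with a ring map from~\(A\). A \emph{finitary sheaf} is a functor \(F\colon\Cat{URing}_{A}\to\Cat{Sp}\) that preserves filtered colimits, vanishes on the zero ring, and satisfies
\[
F(C)\xrightarrow{\ \simeq\ }F(C\langle|c|\leq r\rangle)\times_{F(C\langle|c|=r\rangle)}F(C\langle|c|\geq r\rangle)
\]
for \(c\in C\) and \(r>0\). We write \(\Fin(A)\) for their category and \(\Fin(A)_{\DD}\) for the full subcategory where all the maps \(F(C)\to F(C\{T\}_{1})\) are equivalences. We put
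\[
\Dan(\Spec A)=\Fin(A)_{\DD}[\TT^{\otimes-1}].
\]
Here pullback is restriction, while the tensor product and~\(\TT\) are the reflections of the pointwise ones. These reflections exist by Theorem~\ref{compare}.
\end{definition}

\begin{Theorem}\label{main_b}
The functor \(\Dan\) extends by Zariski descent to a coefficient system. Its \(2\)-category of kernels \(2\Dan(\ZZ)\) is freely generated by a homologically trivial smooth ring stack with an absolute value whose open unit disk is homologically trivial.
\end{Theorem}

\begin{remark}
The hypotheses on the ring stack in Theorem~\ref{main_a} are exactly those of the algebraic Theorem~\ref{aoki}\,\eqref{i:alg}. Homological triviality does not follow from the others, even in Theorem~\ref{main_b}. A finite field with the trivial absolute value, viewed as a ring stack over~\(\Prst\), is a counterexample.
\end{remark}

The proof of Theorem~\ref{main_a} uses little about \(X\mapsto X^{\an}\). Applied to the Zariski space, it gives a presentation of~\(\SH\) that involves neither general smooth schemes nor the Nisnevich topology:

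\begin{Theorem}\label{main_c}
For \(X\in\Cat{QProj}\), let \(\Cat{El}_{X}\) be the category of elementary \(X\)-schemes and all \(X\)-morphisms between them. There is a natural symmetric monoidal equivalence
\[
\Shv_{\mathrm{Zar}}(\Cat{El}_{X};\Cat{Sp})_{\Aff^{1}}[\TT^{\otimes-1}]\simeq\SH(X).
\]
\end{Theorem}

\subsection{Applications}\label{ss:app}

The proofs of Theorems~\ref{main_a} and~\ref{main_b} use part~\eqref{i:alg} of Theorem~\ref{aoki}. They neither use nor reprove the other two parts. Comparing universal properties with those parts, we see that Scholze's theory is the \'etale localization of ours:

\begin{corollary}\label{pushout}
There is an equivalence
\(2\Dmot(\ZZ;\Sph)\simeq2\Dan(\ZZ)\otimes_{2\SH(\ZZ)}2\SH_{\et}(\ZZ)\).
\end{corollary}

We also obtain realization functors that Theorem~\ref{aoki}\,\eqref{i:ber} cannot produce. The following examples use the \(1\)-categorical form of our results, which is Theorem~\ref{initial} combined with Theorem~\ref{compare}.

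\begin{example}
The functor \(X\mapsto\Shv(X(\RR);\Cat{Sp})\) is a coefficient system. The maps \(X(\RR)\to X^{\an}\) give its ring stack an absolute value whose open disks are intervals. We get a realization \(\Dan(X)\to\Shv(X(\RR);\Cat{Sp})\). Pullback along the squaring map of~\(\RR^{\times}\) is not conservative, so the Kummer condition fails. In particular, \(2\Dan(\ZZ)\to2\Dmot(\ZZ;\Sph)\) is not an equivalence.
\end{example}

\begin{example}
Let \(K\) be a nondiscrete nonarchimedean Banach field. The Nisnevich rigid analytic motivic spectra \(\mathrm{RigSH}(X_{K}^{\mathrm{ad}})\) form a coefficient system~\cite{AyoubR,AGV}. Passing to rank-one generizations gives continuous maps \(X_{K}^{\mathrm{ad}}\to X^{\an}\). Multiplication by the closed unit disk contracts every open disk. We get a realization \(\Dan(X)\to\mathrm{RigSH}(X_{K}^{\mathrm{ad}})\) without \'etale localization.
\end{example}

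\subsection*{Outline}

In Section~\ref{s:cosy}, we show that the axioms of a coefficient system need only be checked for elementary morphisms. In Section~\ref{s:open}, we construct our categories, prove their \(1\)-categorical universal property, and deduce Theorem~\ref{main_c}. We prove Theorem~\ref{main_a} in Section~\ref{s:two} and Theorem~\ref{main_b} in Section~\ref{s:fin}.

\section{Coefficient systems}\label{s:cosy}

In Section~\ref{ss:review}, we collect the results that we take from the literature. In Section~\ref{ss:etale}, we pass from elementary morphisms to smooth ones.

\subsection{A review of pullback formalisms and kernels}\label{ss:review}

Let \(\cat{G}\) be a small ordinary category with finite limits. Let \(\cat{S}\) be a class of morphisms that contains the isomorphisms and is closed under composition and base change.

A \emph{pullback formalism} is a functor \(D\colon\cat{G}^{\op}\to\CAlg(\Prst)\) such that for \(f\in\cat{S}\), the functor~\(f^{*}\) has a left adjoint~\(f_{\natural}\) satisfying base change and the projection formula. A \emph{morphism} is a natural transformation~\(\alpha\) whose exchange maps \(f_{\natural}\alpha\to\alpha f_{\natural}\) are equivalences. Let \(\cat{S}_{X}\subset\cat{G}_{/X}\) be the full subcategory spanned by the morphisms in~\(\cat{S}\). For \(f\colon Y\to X\) in~\(\cat{S}\), we put \(M(Y)=f_{\natural}\unit\). This is a functor \(\cat{S}_{X}\to D(X)\).

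\begin{theorem}[{Drew--Gallauer~\cite[Corollary~4.9]{DG}}]\label{dg}
The pullback formalism \(X\mapsto\PShv(\cat{S}_{X};\Cat{Sp})\) is initial.
\end{theorem}

The cited statement is the unstable one. Ours follows by tensoring with the idempotent algebra~\(\Cat{Sp}\).

\begin{definition}\label{d:cosy}
A \emph{weak coefficient system} is a pullback formalism~\(D\) for the elementary morphisms in \(\Cat{QProj}\) satisfying the following:
\begin{enumerate}[label=(\roman*),ref=\roman*]
\item\label{i:loc} We have \(D(\emptyset)=0\). For a closed immersion~\(i\) with open complement~\(j\), the functor~\(i_{*}\) is fully faithful and \(j_{\natural}j^{*}\to\id\to i_{*}i^{*}\) is a cofiber sequence.
\item\label{i:hi} The map \(M(\Aff^{1})\to\unit\) is an equivalence.
\item\label{i:tate} The cofiber \(\TT=M(\Aff^{1})/M(\GG_{m})\) is invertible.
\end{enumerate}
We define \emph{coefficient systems} and their morphisms in the same way, with smooth morphisms in place of elementary ones.
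\end{definition}

Under~\eqref{i:loc}, the functor \(i_{*}\) identifies \(D(Z)\) with the kernel of~\(j^{*}\), whose objects we call \emph{supported on~\(Z\)}. These are the modules over the idempotent algebra \(i_{*}\unit=\unit/j_{\natural}\unit\). In particular, \(i_{*}\) preserves colimits and is \(D(X)\)-linear. Zariski descent also follows from~\eqref{i:loc}.

\begin{lemma}\label{coeff}
Let \(D\) be a pullback formalism and \(D({*})\to\Lambda\) a morphism in \(\CAlg(\Prst)\). Then \(D\to D\otimes_{D({*})}\Lambda\) is a morphism of pullback formalisms. Over \(\Cat{QProj}\), this operation preserves each of \eqref{i:loc}, \eqref{i:hi}, and~\eqref{i:tate}.
\end{lemma}

\begin{proof}
All the adjunctions involved are adjunctions of presentable \(D({*})\)-modules. Base change to~\(\Lambda\) is a symmetric monoidal \(2\)-functor that is exact on mapping categories.
\end{proof}

Let \(\cat{P}=\Fun(\operatorname{Span}(\Cat{QProj}),\Prst)\) with the Day convolution. It receives a symmetric monoidal functor \(X\mapsto[X]\) from \(\Cat{QProj}^{\op}\). We use the same notation for the image of~\([X]\) under any morphism out of~\(\cat{P}\). Such a morphism has a right adjoint by~\cite[Theorem~D]{AokiP}.

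\begin{theorem}[Ayoub, Cnossen--Lenz--Linskens, Drew--Gallauer, Aoki]\label{kernels}
\leavevmode
\begin{enumerate}
\item\label{i:k_init} The coefficient system \(\SH\) is initial.
\item\label{i:k_ext} Coefficient systems extend functorially to commutative algebras in~\(\cat{P}\). The \emph{\(2\)-category of kernels} \(2D(\ZZ)=\Mod_{D}(\cat{P})\) satisfies \(\Hom(\unit,[X])\simeq D(X)\).
\item\label{i:k_adj} For a morphism \(2\SH(\ZZ)\to\cat{C}\), the functor \(E_{\cat{C}}=\Hom_{\cat{C}}(\unit,[-])\) is a coefficient system. Naturally in~\(\cat{C}\), its extension is the image of~\(\unit\) under the right adjoint of \(\cat{P}\to\cat{C}\).
\end{enumerate}
\end{theorem}

Part~\eqref{i:k_init} is the main theorem of~\cite{DG}, in the form of~\cite[Theorem~3.8]{Aoki}. Part~\eqref{i:k_ext} is~\cite[Theorem~B]{CLL}, applied to open immersions and projective morphisms. Its hypotheses hold for objects by~\cite{Ayoub} and for morphisms by~\cite[Proposition~3.10]{Aoki}. Part~\eqref{i:k_adj} holds because \(\operatorname{Span}(\Cat{QProj})\to2\SH(\ZZ)\) is itself obtained from \([-]\) by this extension procedure; see~\cite[Section~3.2]{Aoki}.

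\subsection{From elementary to smooth morphisms}\label{ss:etale}

The following is a variant of~\cite[Theorem~7.7]{Aoki}, whose proof follows Scholze~\cite[Lecture~X]{Scholze6}. Those arguments assume that six operations are available, and we do not have them yet. We use the same deformation to a linear polynomial, together with the collapse map from Voevodsky's framed correspondences~\cite{Voevodsky}.

\begin{theorem}\label{weak}
Every weak coefficient system is a coefficient system. Every morphism of weak coefficient systems is a morphism of coefficient systems.
\end{theorem}

\begin{lemma}\label{degree}
Let \(X=\Spec A\), let \(P\in A[x]\), and let \(\sigma\in A\) satisfy \(P(\sigma)=0\) and \(P'(\sigma)\in A^{\times}\). Let \(U\subset\Aff^{1}_{X}\) be an open neighborhood of the section~\(\sigma\) in which \(P\) has no other zeros. In any weak coefficient system, \(P\) induces an equivalence \(M(U)/M(U\setminus\sigma)\to\TT\).
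\end{lemma}

\begin{proof}
By~\eqref{i:loc}, such a quotient does not change when we shrink the ambient scheme around the closed subset. After translating, \(\sigma=0\) and \(P=xQ(x)\) with \(Q(0)\) a unit.

Let \(U'\subset\Aff^{2}_{X}\) be the locus of \((\lambda,x)\) where \(Q(\lambda x)\) is invertible. It contains \(\Aff^{1}\times0\), which is the zero locus of \(xQ(\lambda x)\) on~\(U'\). This function therefore induces
\[
M(U')/M(U'\setminus(\Aff^{1}\times0))\to\TT.
\]
The source is \(M(\Aff^{1})\otimes\TT\). By~\eqref{i:hi}, the inclusions of the fibers at \(\lambda=0\) and \(\lambda=1\) induce equivalences to it. At \(\lambda=0\), the function is the automorphism \(x\mapsto Q(0)x\). At \(\lambda=1\), it is~\(P\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weak}]
Fix a morphism \(\alpha\colon D\to D'\) of weak coefficient systems. Call \(f\colon Y\to X\) \emph{good} if, for each base change of~\(f\), the left adjoint exists in both systems, satisfies base change and the projection formula, and commutes with~\(\alpha\). Good morphisms are closed under composition.

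Suppose that \(Y\) has a finite open cover by schemes that are good over~\(X\). Every object over~\(Y\) is a finite colimit of objects \(j_{\natural}F\), where \(j\) runs over the finite intersections of members of the cover. Hence \(f\) is good. By the local structure of smooth and \'etale morphisms~\cite[Tags~054L and~02GT]{SP}, it suffices to treat the following case: \(X=\Spec A\), \(P\in A[x]\), \(p\colon U\to X\) is the locus in~\(\Aff^{1}_{X}\) where \(P'\) is invertible, and \(i\colon Y\to U\) is the zero locus of~\(P\).

We identify \(D(Y)\) with the objects of \(D(U)\) supported on~\(Y\). With \(e=i_{*}\unit\), we have \(f^{*}=e\otimes p^{*}(-)\). The polynomial~\(P\) induces
\[
t\colon p_{\natural}e=M(U)/M(U\setminus Y)\to\TT.
\]
Let \(t'\colon e\to p^{*}\TT\) be its adjoint. For \(N\in D(X)\), let \(\epsilon_{N}\colon p_{\natural}f^{*}N\to\TT\otimes N\) be adjoint to \(t'\otimes p^{*}N\). We claim that \(\epsilon\) exhibits \(\TT^{-1}\otimes p_{\natural}(-)\) as a left adjoint of~\(f^{*}\).

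We first construct a candidate unit. Let \(q_{1}\) and \(q_{2}\) be the projections of \(U\times_{X}U\), and let \(w\) be its map to~\(X\). The diagonal is open and closed in \(Y\times_{X}Y\). Hence, for \(F\in D(Y)\), the pushforward~\(F_{\Delta}\) of~\(F\) along the diagonal is naturally a summand of both \(F\boxtimes e\) and \(e\boxtimes F\). Consider
\begin{align*}
c_{1}&\colon q_{1\natural}F_{\Delta}\to q_{1\natural}(F\boxtimes e)\simeq F\otimes p^{*}p_{\natural}e\xrightarrow{t}F\otimes p^{*}\TT,\\
c_{2}&\colon q_{2\natural}F_{\Delta}\to q_{2\natural}(e\boxtimes F)\simeq p^{*}p_{\natural}e\otimes F\xrightarrow{t}p^{*}\TT\otimes F.
\end{align*}
All terms are supported on~\(Y\). Over~\(Y\), each \(c_{k}\) is the tensor product of~\(F\) with the map of Lemma~\ref{degree} for the tautological root of~\(P\). So \(c_{1}\) and \(c_{2}\) are equivalences. We define
\[
\eta_{F}\colon F\otimes p^{*}\TT\xrightarrow{c_{1}^{-1}}q_{1\natural}F_{\Delta}\to q_{1\natural}(e\boxtimes F)\simeq e\otimes p^{*}p_{\natural}F=f^{*}p_{\natural}F.
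\]

We next examine the two triangle composites. For \(F=f^{*}N\), both \(F\boxtimes e\) and \(e\boxtimes F\) are \((e\boxtimes e)\otimes w^{*}N\), and \(f^{*}\epsilon_{N}\) is the last arrow of~\(c_{1}\). Hence \(f^{*}\epsilon_{N}\circ\eta_{f^{*}N}\) is an equivalence.

For general~\(F\), let \(u\colon F\to p^{*}p_{\natural}F\) be the unit. The base change and projection maps are defined by units. Therefore \(\epsilon_{p_{\natural}F}\circ p_{\natural}\eta_{F}\circ p_{\natural}c_{1}\) is the map \(w_{\natural}F_{\Delta}\to\TT\otimes p_{\natural}F\) adjoint to
\[
F_{\Delta}\to e\boxtimes F\xrightarrow{t'\boxtimes u}w^{*}(\TT\otimes p_{\natural}F).
\]
The same description applies to \(p_{\natural}c_{2}\). Hence \(\epsilon_{p_{\natural}F}\circ p_{\natural}\eta_{F}\) is an equivalence.

Now \(\epsilon\) and \(\eta\) induce maps in both directions between \(\Map(F,f^{*}N)\) and \(\Map(p_{\natural}F,\TT\otimes N)\). Their composites are given by composition with the triangle composites, so both maps are equivalences. This proves the claim.

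Finally, the unit \(F\to e\otimes p^{*}(\TT^{-1}\otimes p_{\natural}F)\) of this adjunction is the unique map whose composite with~\(t'\) is~\(u\). This characterization is preserved by base change, by tensoring with an object of \(D(X)\), and by~\(\alpha\), since each of these commutes with~\(p_{\natural}\) and respects \(e\) and~\(t'\). So each of them carries the unit to a unit. This means that the three exchange maps are equivalences.
\end{proof}

\section{Motivic spectra from open subsets of affine spaces}\label{s:open}

In Section~\ref{ss:top}, we define the categories of Theorems~\ref{main_a} and~\ref{main_c} in one stroke. We prove localization in Section~\ref{ss:loc} and universality in Section~\ref{ss:univ}.

\subsection{Topologizations}\label{ss:top}

\begin{definition}\label{d:top}
A \emph{topologization}~\(\tau\) is a functor \(X\mapsto X^{\tau}\) from \(\Cat{QProj}\) to topological spaces, with a natural continuous map \(\pi\colon X^{\tau}\to|X|\) to the Zariski space, satisfying the following:
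\begin{itemize}
\item For an immersion \(Z\to X\), the map \(Z^{\tau}\to\pi^{-1}(|Z|)\) is a homeomorphism.
\item Stalks detect equivalences of sheaves of spectra on~\(X^{\tau}\).
\end{itemize}
\end{definition}

\begin{example}
The Zariski space is a topologization by~\cite[Corollaries~7.2.4.17 and~7.2.1.12]{HTT}.

So is \(X\mapsto X^{\an}\). For \(X=\Spec A\), this is the space of multiplicative seminorms on~\(A\), with the coarsest topology making each \(|a|\) continuous. The first condition is clear from this. The space \(X^{\an}\) is locally compact, Hausdorff, and second countable. Locally it has finite covering dimension by~\cite[Th\'eor\`eme~7.3.7]{LP}. The second condition thus follows from~\cite[Theorem~7.2.3.6 and Corollary~7.2.1.12]{HTT}.
\end{example}

We fix~\(\tau\). Let \(\cat{G}\) be the category of pairs \((X,U)\) with \(X\in\Cat{QProj}\) and \(U\subset X^{\tau}\) open. Morphisms are morphisms of schemes that respect the open subsets. A finite limit in~\(\cat{G}\) is the limit of the schemes, with the intersection of the preimages of the open subsets. We write \(X\) for \((X,X^{\tau})\). Let \(\cat{S}\) consist of the morphisms whose underlying morphism of schemes is elementary, and put \(\Cat{Op}_{(X,U)}=\cat{S}_{(X,U)}\).

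A presheaf of spectra~\(E\) on \(\Cat{Op}_{(X,U)}\) is a sheaf for the covers of Definition~\ref{d:shan} precisely when the following hold:
\begin{enumerate}[label=(\alph*),ref=\alph*]
\item\label{i:open} For each~\(Y\), the presheaf \(E_{Y}\colon V\mapsto E(Y,V)\) is a sheaf on the preimage of~\(U\) in~\(Y^{\tau}\).
\item\label{i:zar} If \(Y'\subset Y\) is open and \(V\subset Y'^{\tau}\), then \(E(Y,V)\to E(Y',V)\) is an equivalence.
\end{enumerate}

\begin{definition}
Let \(\Sigma\) be a set of objects of \(\Cat{Op}_{\Spec\ZZ}\). We write \(\SH^{\tau,\eff}_{\Sigma}(X,U)\) for the category of sheaves~\(E\) on \(\Cat{Op}_{(X,U)}\) such that \(E(W)\to E(W\times B)\) is an equivalence for all~\(W\) and all \(B\in\Sigma\cup\{\Aff^{1}\}\). We obtain \(\SH^{\tau}_{\Sigma}(X,U)\) by inverting~\(\TT\) in the sense of~\cite[Section~2.1]{Robalo}. We omit~\(\Sigma\) when it is empty.
\end{definition}

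The relations imposed on presheaves are stable under base change and under composition with morphisms in~\(\cat{S}\), and hence under products. So the localization is compatible with \(f^{*}\), \(f_{\natural}\), and~\(\otimes\). Imposing~\(\Sigma\) and inverting~\(\TT\) are base changes as in Lemma~\ref{coeff}, by their universal properties. We thus have morphisms of pullback formalisms on~\(\cat{G}\)
\begin{equation}\label{e:epi}
\PShv(\Cat{Op}_{(-)};\Cat{Sp})\to\SH^{\tau,\eff}\to\SH^{\tau}_{\Sigma},
\end{equation}
which are objectwise epimorphisms in \(\CAlg(\Prst)\).

Let \(Y\) be elementary over~\(X\) and let \(y\in Y^{\tau}\). The \emph{stalk} at \((Y,y)\) of a presheaf~\(E\) on~\(\Cat{Op}_{X}\) is the filtered colimit of \(E(Y',V)\) over the open subschemes \(Y'\subset Y\) and the open subsets \(y\in V\subset Y'^{\tau}\). For the presheaf represented by \((W_{0},O)\), it is the set of germs at~\(\pi(y)\) of \(X\)-morphisms to~\(W_{0}\) that carry \(y\) into~\(O\). It follows that stalks invert the relations \eqref{i:open} and~\eqref{i:zar}, so sheafification does not change them. On sheaves, they preserve colimits and tensor products. They are jointly conservative by Definition~\ref{d:top}.

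\subsection{Localization}\label{ss:loc}

We follow the strategy of Morel--Voevodsky~\cite[Theorem~3.2.21]{MV}; see~\cite{Magen} for an axiomatic treatment. Their proof uses the Nisnevich topology to reduce from smooth schemes to affine spaces. That step is absent here.

\begin{theorem}\label{loc}
The restriction of \(\SH^{\tau,\eff}\) to \(\Cat{QProj}\) satisfies \eqref{i:loc} of Definition~\ref{d:cosy}.
\end{theorem}

\begin{proof}
The value at~\(\emptyset\) is zero. Let \(i\colon Z\to X\) be a closed immersion with complement~\(j\). For a presheaf of sets~\(W\), let \(h(W)\) be the sheafification of \(\Sigma^{\infty}_{+}W\).

We first study~\(i_{*}\), which is precomposition with \((Y,V)\mapsto(Y_{Z},V\cap Y_{Z}^{\tau})\). Open subschemes of~\(\Aff^{n}_{Z}\) extend to~\(\Aff^{n}_{X}\), and open subsets of~\(Y_{Z}^{\tau}\) extend to~\(Y^{\tau}\). Hence \(i_{*}\) is conservative. For a sheaf~\(F\), the stalk of \(i_{*}F\) at \((Y,y)\) is the stalk of~\(F\) at \((Y_{Z},y)\) when \(y\) lies over~\(Z\), and is zero otherwise. So \(i_{*}\) preserves colimits of sheaves.

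The projection map \(h(\Aff^{1})\otimes i_{*}F\to i_{*}(h(\Aff^{1})\otimes F)\) shows that \(i_{*}\) preserves \(\Aff^{1}\)-homotopies. The generating \(\Aff^{1}\)-equivalences \(h(W\times\Aff^{1})\to h(W)\) are \(\Aff^{1}\)-homotopy equivalences, so \(i_{*}\) preserves all \(\Aff^{1}\)-equivalences. It also preserves \(\Aff^{1}\)-invariant sheaves. Therefore it commutes with \(\Aff^{1}\)-localization and preserves colimits on \(\SH^{\tau,\eff}\).

Let \(e=h(X)/h(X\setminus Z)\). Its stalks are \(\Sph\) over~\(Z\) and zero elsewhere. We claim that for \(W\in\Cat{Op}_{X}\), the map \(e\otimes h(W)\to i_{*}h(W_{Z})\) induced by the unit is an \(\Aff^{1}\)-equivalence. Let \(W'\) be the presheaf of sets \(S\mapsto\Hom(S_{Z},W_{Z})\). On stalks we see \(e\otimes h(W')\simeq i_{*}h(W_{Z})\). So we must show that \(e\otimes h(-)\) carries \(W\to W'\) to an \(\Aff^{1}\)-equivalence.

Write \(W'\) as a colimit of representables. Since colimits of presheaves of animas are universal, it suffices to treat
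\[
H=W\times_{W'}S\to S
\]
for each \(S=(Y,V)\) and each \(s\colon S_{Z}\to W_{Z}\). Passing to the \v{C}ech nerve of an affine open cover of~\(Y\), we may assume that \(Y\) is affine. Write \(W=(W_{0},O)\) with \(W_{0}\) open in~\(\Aff^{n}_{X}\). Then \(s\) is given by \(n\) functions on~\(Y_{Z}\), which we lift to \(\tilde{s}\in\OO(Y)^{n}\).

Let \(\widetilde{H}\) be the presheaf over~\(S\) whose sections over \((Y',V')\to S\) are the tuples \(v\in\OO(Y')^{n}\) that agree with~\(s\) on~\(Y'_{Z}\). It contains~\(H\). If \(y'\in V'\) lies over~\(Z\), then any such~\(v\) carries \(y'\) to \(s(y')\in O\), so its germ belongs to~\(H\). Hence \(e\otimes h(H)\simeq e\otimes h(\widetilde{H})\). The homotopy \((\lambda,v)\mapsto\lambda v+(1-\lambda)\tilde{s}\) shows that \(\widetilde{H}\to S\) is an \(\Aff^{1}\)-homotopy equivalence. This proves the claim.

Thus \(j_{\natural}j^{*}\to\id\to i_{*}i^{*}\) is a cofiber sequence on generators, and hence on all objects. Since \(j^{*}i_{*}=0\), the map \(i_{*}\to i_{*}i^{*}i_{*}\) is an equivalence. As \(i_{*}\) is conservative, it is fully faithful.
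\end{proof}

\subsection{Universality}\label{ss:univ}

For \(\cat{D}\in\CAlg(\Prst)\), let \(\Idem(\cat{D})\) be the poset of idempotent coalgebras in~\(\cat{D}\). By~\cite{AokiS}, it is a frame, and for a topological space~\(S\), morphisms \(\Shv(S;\Cat{Sp})\to\cat{D}\) are the same as frame homomorphisms from the open subsets of~\(S\) to \(\Idem(\cat{D})\).

\begin{definition}\label{d:str}
A \emph{\(\tau\)-structure} on a coefficient system~\(E\) consists of frame homomorphisms \(U\mapsto\unit_{U}\) from the open subsets of~\(X^{\tau}\) to \(\Idem(E(X))\), one for each~\(X\). We require that they commute with pullback and that \(\unit_{X'^{\tau}}=j_{\natural}\unit\) for each open immersion \(j\colon X'\to X\).

We call it a \emph{\((\tau,\Sigma)\)-structure} if \(f_{\natural}\unit_{V}\to\unit\) is an equivalence for each \((Y,V)\in\Sigma\), where \(f\colon Y\to\Spec\ZZ\) is the projection.
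\end{definition}

\begin{theorem}\label{initial}
The restriction of \(\SH^{\tau}_{\Sigma}\) to \(\Cat{QProj}\) is a coefficient system with a \((\tau,\Sigma)\)-structure. For any other such~\(E\), there is a morphism \(\SH^{\tau}_{\Sigma}\to E\) preserving the structures, and it is unique up to homotopy.
\end{theorem}

\begin{proof}
Put \(D=\SH^{\tau}_{\Sigma}\). It is a weak coefficient system by Theorem~\ref{loc} and Lemma~\ref{coeff}, and so a coefficient system by Theorem~\ref{weak}.

The morphism \(j\colon(X,U)\to X\) is a monomorphism in~\(\cat{S}\). By base change and the projection formula, \(j_{\natural}\) is fully faithful and linear. So \(\unit_{U}=j_{\natural}\unit\) is an idempotent coalgebra, and \(D(X,U)\) is the quotient of \(D(X)\) by the objects annihilated by~\(\unit_{U}\). By base change, \(U\mapsto\unit_{U}\) respects finite meets and pullbacks. It respects joins by~\eqref{i:open} and open immersions by~\eqref{i:zar}. The condition on~\(\Sigma\) holds by construction. This is the desired structure.

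Now let \(E\) be given. Let \(\widetilde{E}(X,U)\) be the quotient of \(E(X)\) by the objects annihilated by~\(\unit_{U}\). Pullback along a morphism of~\(\cat{G}\) preserves these ideals, so \(\widetilde{E}\) is a functor \(\cat{G}^{\op}\to\CAlg(\Prst)\). We identify \(\widetilde{E}(X,U)\) with the coreflective subcategory \(\unit_{U}\otimes E(X)\). Pullback along \(f\colon(Y,V)\to(X,U)\) is then \(\unit_{V}\otimes f^{*}(-)\). When \(f\) is elementary, the restriction of~\(f_{\natural}\) is its left adjoint, and it inherits base change and the projection formula. So \(\widetilde{E}\) is a pullback formalism on~\(\cat{G}\).

Theorem~\ref{dg} gives a unique morphism \(\PShv(\Cat{Op}_{(-)};\Cat{Sp})\to\widetilde{E}\). It sends \((Y,V)\) to \(f_{\natural}\unit_{V}\). It inverts the relations~\eqref{i:open}, since \(V\mapsto\unit_{V}\) extends to a colimit-preserving functor on \(\Shv(Y^{\tau};\Cat{Sp})\). It inverts the remaining relations, and makes \(\TT\) invertible, by Definitions~\ref{d:str} and~\ref{d:cosy}. So it factors uniquely through the epimorphism~\eqref{e:epi}.

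The resulting transformation \(D\to\widetilde{E}\) commutes with~\(f_{\natural}\). Indeed, this can be checked on the generators \(\TT^{-k}\otimes M(W)\), where it follows from the projection formula. Its restriction to \(\Cat{QProj}\) preserves the structures and is a morphism of coefficient systems by Theorem~\ref{weak}.

Conversely, a morphism \(D\to E\) preserving the structures passes to the quotients. It therefore extends to a morphism \(D\to\widetilde{E}\) of pullback formalisms on~\(\cat{G}\). We have just seen that such a morphism is unique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_c}]
Take \(X^{\tau}=|X|\) and \(\Sigma=\emptyset\). By~\eqref{i:zar}, a sheaf on \(\Cat{Op}_{X}\) is the same as a Zariski sheaf on \(\Cat{El}_{X}\). Every coefficient system has exactly one \(\tau\)-structure, and every morphism preserves it. Theorems~\ref{initial} and~\ref{kernels}\,\eqref{i:k_init} therefore give mutually inverse morphisms between \(\SH^{\tau}\) and~\(\SH\).
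\end{proof}

\section{\texorpdfstring{\(2\)}{2}-motives and normed ring stacks}\label{s:two}

In Section~\ref{ss:two}, we promote Theorem~\ref{initial} to \(2\)-categories. In Section~\ref{ss:abs}, we identify \(\an\)-structures with absolute values and prove Theorem~\ref{main_a}.

\subsection{Ring stacks with a topology}\label{ss:two}

By Theorem~\ref{aoki}\,\eqref{i:alg}, a homologically trivial smooth sutured ring stack~\(R\) over~\(\cat{C}\) is the same as a morphism \(2\SH(\ZZ)\to\cat{C}\). A \((\tau,\Sigma)\)-structure on~\(R\) means one on the coefficient system~\(E_{\cat{C}}\). The proof of the following is patterned on that of~\cite[Theorem~A]{Aoki}.

\begin{theorem}\label{two}
The \(2\)-category \(2\SH^{\tau}_{\Sigma}(\ZZ)\) is freely generated by a homologically trivial smooth sutured ring stack with a \((\tau,\Sigma)\)-structure.
\end{theorem}

\begin{proof}
Put \(D=\SH^{\tau}_{\Sigma}\) and let \(\cat{U}\) be the freely generated \(2\)-category. It exists: We adjoin to \(2\SH(\ZZ)\) a set of \(1\)-morphisms \(\unit_{U}\colon\unit\to[X]\) with \(2\)-morphisms \(\unit_{U}\to\unit\), and the axioms then ask that a set of \(2\)-morphisms be invertible.

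The structure on \(D=E_{2D(\ZZ)}\) gives a morphism \(F\colon\cat{U}\to2D(\ZZ)\) under \(2\SH(\ZZ)\). Theorem~\ref{initial} gives a morphism \(\alpha\colon D\to E_{\cat{U}}\) preserving the structures. By Theorem~\ref{kernels}, it extends to a morphism of \(\SH\)-algebras in~\(\cat{P}\), whose target is the image of~\(\unit\) under the right adjoint of \(\cat{P}\to\cat{U}\). By adjunction, we get a morphism \(G\colon\Mod_{D}(\cat{P})\to\cat{U}\) under \(2\SH(\ZZ)\) that induces~\(\alpha\) on \(\Hom(\unit,[-])\).

The composite \(GF\) is an endomorphism under \(2\SH(\ZZ)\) that preserves the universal structure. So it is homotopic to the identity.

The composite \(FG\) is an endomorphism of \(\Mod_{D}(\cat{P})\) under~\(\cat{P}\). It is therefore base change along the algebra endomorphism \(\beta\colon D\to D\) that it induces on \(\Hom(\unit,[-])\). Since \(2\)-functors preserve adjunctions, the restriction of~\(\beta\) to \(\Cat{QProj}^{\op}\) is a morphism of coefficient systems. It preserves the structure, so it is homotopic to the identity by Theorem~\ref{initial}. Thus \(\beta\) is an objectwise equivalence, and \(FG\) is an equivalence.
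\end{proof}

\subsection{Absolute values}\label{ss:abs}

Let \(R\) be a homologically trivial smooth sutured ring stack over~\(\cat{C}\). Let \(L_{X}\) be the locale with frame \(\Idem(E_{\cat{C}}(X))\). It is functorial in~\(X\) and maps naturally to~\(|X|\), and the preimage of an open subscheme~\(X'\) is~\(L_{X'}\). An \(\an\)-structure is a natural family of maps \(L_{X}\to X^{\an}\) over~\(|X|\).

By~\cite{AokiS}, a map of stacks \(R\to[0,\infty)\) is a map of locales \(N\colon L_{\Aff^{1}}\to[0,\infty)\). Such maps form a set, so multiplicativity is a condition. For a function \(a\colon X\to\Aff^{1}\), we write \(|a|\colon L_{X}\to[0,\infty)\) for the induced map. Then \cite[Definition~4.31]{Aoki} says that \(N\) is an absolute value precisely when
\begin{equation}\label{e:abs}
|0|=0,\quad|1|=1,\quad|ab|=|a||b|,\quad|a+b|\leq|a|+|b|,\quad\{|a|>0\}=L_{X[1/a]}
\end{equation}
hold in the universal cases, and hence for all \(a\) and~\(b\).

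\begin{proposition}\label{abs}
Composition with the absolute value of the coordinate \((\Aff^{1})^{\an}\to[0,\infty)\) is a bijection from \(\an\)-structures on~\(R\) to absolute values on~\(R\).
\end{proposition}

\begin{proof}
The relations~\eqref{e:abs} hold on~\(X^{\an}\), so an \(\an\)-structure gives an absolute value. For \(X=\Spec A\), the preimages of open intervals under the functions~\(|a|\) form a subbasis of~\(X^{\an}\). So a map from a locale to~\(X^{\an}\) is determined by its composites with these functions. This proves injectivity.

Let \(N\) be an absolute value. Choose ring generators \(a_{1},\dotsc,a_{n}\) of~\(A\). The open sublocales \(L_{X,r}=\{\max_{i}|a_{i}|<r\}\) cover~\(L_{X}\). By~\eqref{e:abs}, which implies \(|{-1}|=1\), each \(|a|\) is bounded on~\(L_{X,r}\) by a constant~\(c_{a}\). A product of compact Hausdorff spaces is also their product as locales~\cite[Section~III.1]{Johnstone}. We thus get a map
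\[
L_{X,r}\to\prod_{a\in A}[0,c_{a}].
\]
By~\eqref{e:abs}, it factors through the closed subspace of multiplicative seminorms, which is a subspace of~\(X^{\an}\). By the uniqueness just noted, these maps glue to \(L_{X}\to X^{\an}\), naturally in the affine scheme~\(X\). They lie over~\(|X|\) by the last relation in~\eqref{e:abs}. Hence they glue over affine open covers to an \(\an\)-structure, which induces~\(N\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_a}]
Apply Theorems~\ref{initial} and~\ref{two} with \(\tau=\an\) and \(\Sigma=\emptyset\), and use Proposition~\ref{abs}.
\end{proof}

\section{Finitary sheaves on Banach rings}\label{s:fin}

In this section, \(\tau=\an\), and \(X=\Spec A\) for a finitely generated ring~\(A\). We fix notation in Section~\ref{ss:ban}. In Section~\ref{ss:taut}, we describe \(\Fin(A)\) in terms of~\(\Cat{Op}_{X}\). In Section~\ref{ss:disk}, we impose disk invariance and prove Theorem~\ref{main_b}.

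\subsection{A review of seminormed rings}\label{ss:ban}

We use seminormed rings and contractive maps as in~\cite[Section~2]{ScholzeB}. Let \(\Cat{SNRing}_{A}\) be the category of seminormed rings with a ring map from~\(A\). We write \(\Ber(B)\) for the Berkovich spectrum and \(B[T]_{r}\) for the free seminormed \(B\)-algebra on an element of seminorm at most~\(r\). We need the following standard facts; see~\cite[Chapter~1]{Berkovich} and~\cite[Sections~2 and~3]{ScholzeB}.
\begin{itemize}
\item A filtered colimit in \(\Cat{SNRing}_{A}\) is the colimit of rings with the infimum seminorm. The functor~\(\Ber\) carries it to a limit of compact Hausdorff spaces.
\item The spectral seminorm \(\lim_{n}|b^{n}|^{1/n}\) is the maximum of~\(|b|\) on~\(\Ber(B)\). Let \(B^{u}\) be the quotient of~\(B\) by its kernel, with the induced spectral norm. The completion of~\(B^{u}\) is the \emph{uniform completion}. It defines a left adjoint to \(\Cat{URing}_{A}\subset\Cat{SNRing}_{A}\). Neither step changes~\(\Ber\).
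\item Every maximal ideal of a Banach ring~\(C\) is the kernel of a point of~\(\Ber(C)\).
\end{itemize}
The rings \(C\{T\}_{r}\), \(C\langle|c|\leq r\rangle\), and \(C\langle|c|\geq r\rangle\) are the uniform completions of \(C[T]_{r}\), \(C[T]_{r}/(T-c)\), and \(C[T]_{1/r}/(cT-1)\), respectively. The last two form a \emph{Laurent cover}, and \(C\langle|c|=r\rangle\) is their pushout over~\(C\). Laurent covers consist of monomorphisms in \(\Cat{URing}_{A}^{\op}\) and are stable under base change. Hence a finitary sheaf is a sheaf for the topology generated by them and by the empty cover of the zero ring~\cite[Corollary~C.2]{Hoyois}.

Let \(Y=\Spec P\) be an affine elementary \(X\)-scheme. A \emph{Laurent domain} is a compact subset
\[
K=\{|f_{1}|\leq r_{1},\dotsc,|f_{m}|\leq r_{m},\ |g_{1}|\geq s_{1},\dotsc,|g_{n}|\geq s_{n}\}\subset Y^{\an},
\]
where \(r_{i}\geq0\), \(s_{j}>0\), and the~\(f_{i}\) generate \(P\) as a ring. Every point has a neighborhood basis of Laurent domains.

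Let \(B_{K}\) be \(P[1/(g_{1}\dotsm g_{n})]\), with the quotient seminorm given by the generators \(f_{i}\) and~\(1/g_{j}\) with radii \(r_{i}\) and~\(1/s_{j}\). Then \(\Ber(B_{K})=K\). Let \(\OO(K)\) be its uniform completion. By the facts above, \(\OO(K)\) corepresents on \(\Cat{URing}_{A}\) the \(A\)-algebra maps \(P\to C\) that carry \(\Ber(C)\) into~\(K\).

\begin{lemma}\label{generate}
Every \(C\in\Cat{URing}_{A}\) is a filtered colimit of rings of the form~\(\OO(K)\).
\end{lemma}

\begin{proof}
Consider the surjection \(\varphi\colon A[T_{c}\mid c\in C]\to C\). Choose a finite subset \(S\subset C\) and a finite set~\(Q\) of ring generators of \(A[T_{c}\mid c\in S]\). These define the Laurent domain \(K_{S,Q}=\{|f|\leq|\varphi(f)|\text{ for }f\in Q\}\). The pairs \((S,Q)\) form a directed set. A compatible family of maps \(\OO(K_{S,Q})\to C'\) is an \(A\)-algebra map \(A[T_{c}\mid c\in C]\to C'\) bounded by \(|\varphi(-)|\). This is the same as a morphism \(C\to C'\).
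\end{proof}

\subsection{Taut sheaves}\label{ss:taut}

For \(W=(Y,V)\in\Cat{Op}_{X}\) and \(B\in\Cat{SNRing}_{A}\), let \(W(B)\) be the set of \(X\)-morphisms \(\Spec B\to Y\) that carry \(\Ber(B)\) into~\(V\). This preserves filtered colimits in~\(B\), because \(Y\) is finitely presented, \(V\) is open, and Berkovich spectra are compact. It also preserves finite products in~\(W\). So \(W\mapsto\Sigma^{\infty}_{+}W(-)\) extends to a symmetric monoidal colimit-preserving functor
\[
\Psi\colon\PShv(\Cat{Op}_{X};\Cat{Sp})\to\Fun(\Cat{SNRing}_{A},\Cat{Sp}),
\]
and each \(\Psi E\) preserves filtered colimits.

We also write \(\Psi E\) for the restriction to \(\Cat{URing}_{A}\). As a functor to accessible functors on \(\Cat{URing}_{A}\), the functor~\(\Psi\) has the right adjoint
\[
\Phi(F)(W)=\map(\Sigma^{\infty}_{+}W(-),F).
\]

\begin{definition}
A sheaf~\(E\) on \(\Cat{Op}_{X}\) is \emph{taut} if for each~\(Y\), the map \(E_{Y}\to z^{-1}E_{\Aff^{1}_{Y}}\) induced by the projection is an equivalence. Here \(z\colon Y^{\an}\to(\Aff^{1}_{Y})^{\an}\) is the zero section.
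\end{definition}

\begin{theorem}\label{taut}
The functors \(\Psi\) and \(\Phi\) restrict to an equivalence between taut sheaves and \(\Fin(A)\).
\end{theorem}

For a compact subset \(K\subset Y^{\an}\), we write \(E_{Y}(K)=\varinjlim_{V\supset K}E(Y,V)\). This is the spectrum of sections of \(E_{Y}|_{K}\) by~\cite[Corollary~7.1.5.6]{HTT}.

\begin{lemma}\label{formula}
Let \(E\) be a taut sheaf and let \(B\in\Cat{SNRing}_{A}\) be finitely generated as a ring. For any immersion \(\Spec B\to Y_{0}\) over~\(X\) into an elementary \(X\)-scheme, the canonical map \(E_{Y_{0}}(\Ber(B))\to\Psi E(B)\) is an equivalence.
\end{lemma}

\begin{proof}
Put \(S=\Spec B\). Let \(\cat{I}\) be the category of \(X\)-morphisms \(\varphi\colon S\to Y\) to elementary \(X\)-schemes. By definition,
\[
\Psi E(B)=\varinjlim_{(Y,\varphi)\in\cat{I}^{\op}}E_{Y}\bigl(\varphi(\Ber(B))\bigr).
\]
Since \(\cat{I}\) has products, \(\cat{I}_{/Y_{0}}\to\cat{I}\) has a right adjoint. We may therefore take the colimit over \((\cat{I}_{/Y_{0}})^{\op}\). This category has an initial object, and every~\(\varphi\) occurring in it is an immersion. So it suffices to show that a morphism \(g\colon Y'\to Y\) between two immersions of~\(S\) induces an equivalence \(E_{Y}|_{S^{\an}}\to E_{Y'}|_{S^{\an}}\).

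Factor \(g\) through its graph, which is a section of \(Y'\times_{X}Y\to Y'\). By two-out-of-three and symmetry, it suffices to treat the projection \(Y'\times_{X}Y\to Y\). By~\eqref{i:zar}, we may replace \(Y'\) with~\(\Aff^{m}_{X}\) and work locally on~\(Y\). So we assume that \(Y\) is affine and that \(S\) is closed in it. The \(m\) coordinate functions on~\(S\) then lift to~\(Y\). After translating by these lifts, \(S\) lies in the zero section of~\(\Aff^{m}_{Y}\). We conclude by applying tautness \(m\)~times.
\end{proof}

The next lemma takes the place of approximating analytic functions by rational ones. The idea of writing a completion as a colimit of split maps is from the proof of~\cite[Theorem~10.20]{Aoki}.

\begin{lemma}\label{complete}
Let \(F\colon\Cat{SNRing}_{A}\to\Cat{Sp}\) preserve filtered colimits and invert all the maps \(B\to B^{u}\). Then \(F\) inverts uniform completion.
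\end{lemma}

\begin{proof}
We may assume \(B=B^{u}\). Let \(C\) be its completion. For \(c\in C\), choose \(b_{c,n}\in B\) with \(|c-b_{c,n}|\leq2^{-n-2}\). Let \(B_{n}\) be the free seminormed \(B\)-algebra on elements~\(T_{c}\), for \(c\in C\), subject to \(|T_{c}-b_{c,n}|\leq2^{-n}\). The identity \(B_{n}\to B_{n+1}\) is contractive. Let \(B_{\infty}\) be the colimit.

The assignment \(T_{c}\mapsto c\) defines a contractive surjection \(B_{\infty}\to C\). The subring~\(B\) is dense in~\(B_{\infty}\), and \(B\to C\) is isometric. So \(B_{\infty}\to C\) is isometric, and \(B_{\infty}^{u}=C\).

Each \(B\to B_{n}\) has the retraction \(T_{c}\mapsto b_{c,n}\). Hence \(B\to B_{n}\rightrightarrows B_{n}\otimes_{B}B_{n}\) is a split equalizer. Applying \(\pi_{k}F\) and passing to the colimit, we get an equalizer
\[
\pi_{k}F(B)\to\pi_{k}F(B_{\infty})\rightrightarrows\pi_{k}F(B_{\infty}\otimes_{B}B_{\infty}).
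\]
By density, the two maps from \(B_{\infty}\) to \((B_{\infty}\otimes_{B}B_{\infty})^{u}\) agree. So the parallel arrows agree, and \(F(B)\simeq F(B_{\infty})\simeq F(C)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{taut}]
We first show that \(\Psi E\in\Fin(A)\) for a taut sheaf~\(E\). By Lemma~\ref{formula}, \(\Psi E\) inverts \(B\to B^{u}\) when \(B\) is finitely generated. A general~\(B\) is the filtered colimit of its finitely generated subalgebras~\(B_{i}\) with the induced seminorms, and \(B^{u}=\varinjlim_{i}B_{i}^{u}\). So \(\Psi E\) inverts uniform completion by Lemma~\ref{complete}. In particular, it preserves filtered colimits in \(\Cat{URing}_{A}\).

The sheaf condition may then be checked on the uncompleted Laurent cover of a finitely generated~\(B\). Choose an immersion \(\Spec B\to Y\). By Lemma~\ref{formula}, the square in question is the Mayer--Vietoris square of~\(E_{Y}\) for a cover of~\(\Ber(B)\) by two closed subsets, so it is cartesian. Also \(\Psi E(0)=E_{Y}(\emptyset)=0\).

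We next show that \(\Phi F\) is a sheaf for \(F\in\Fin(A)\). In the situation of~\eqref{i:zar}, the pairs \((Y',V)\) and \((Y,V)\) define the same functor on \(\Cat{URing}_{A}\), since every closed point of \(\Spec C\) comes from~\(\Ber(C)\).

For~\eqref{i:open}, let \(V=\bigcup_{i}V_{i}\). The \v{C}ech nerve of the subfunctors \((Y,V_{i})\) has their union as its colimit. So it suffices to show that each point of \((Y,V)\) with values in~\(C\) lies in some \((Y,V_{i})\) locally for Laurent covers. By compactness of~\(\Ber(C)\), there are \(c_{1},\dotsc,c_{m}\in C\) and \(\delta>0\) with the following property: Any nonempty subset of~\(\Ber(C)\) on which each \(|c_{j}|\) varies by at most~\(\delta\) maps into some~\(V_{i}\). Cutting each \(|c_{j}|\) at the positive multiples of~\(\delta\) up to the norm of~\(c_{j}\) gives the required iterated Laurent cover.

Now let \(K\subset Y^{\an}\) be a Laurent domain, and let \(K_{\varepsilon}\) be obtained by relaxing its inequalities by a small \(\varepsilon>0\). These are compact neighborhoods of~\(K\) with intersection~\(K\). So the functors corepresented by the \(\OO(K_{\varepsilon})\) and the functors \((Y,V)\) with \(V\supset K\) are mutually cofinal systems of subfunctors of~\(Y\). Since \(\OO(K)=\varinjlim_{\varepsilon}\OO(K_{\varepsilon})\), we obtain
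\begin{equation}\label{e:star}
(\Phi F)_{Y}(K)\simeq\varinjlim_{\varepsilon}F(\OO(K_{\varepsilon}))\simeq F(\OO(K)).
\end{equation}

Stalks are filtered colimits of values on Laurent domains. The Laurent domain \(z(K)\subset(\Aff^{1}_{Y})^{\an}\) has the same ring as~\(K\), so \eqref{e:star} shows that \(\Phi F\) is taut. For a taut sheaf~\(E\), it identifies the unit \(E\to\Phi\Psi E\) on~\(K\) with the composite
\[
E_{Y}(K)\to\Psi E(B_{K})\to\Psi E(\OO(K)).
\]
This is an equivalence by Lemmas~\ref{formula} and~\ref{complete}. Finally, \(\Phi\) is conservative on \(\Fin(A)\) by~\eqref{e:star} and Lemma~\ref{generate}. An adjunction with invertible unit and conservative right adjoint is an equivalence.
\end{proof}

\subsection{Disk invariance}\label{ss:disk}

Let \(\BB_{r}=(\Aff^{1},\{|T|<r\})\), and from now on let \(\Sigma=\{\BB_{r}\mid r>0\}\).

\begin{theorem}\label{compare}
The functor \(\Psi\) restricts to an equivalence \(\SH^{\an,\eff}_{\Sigma}(X)\simeq\Fin(A)_{\DD}\). It is symmetric monoidal and natural in~\(A\) for the structures described in Definition~\ref{d:dan}.
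\end{theorem}

\begin{proof}
Let \(E\in\SH^{\an,\eff}_{\Sigma}(X)\). For a compact subset \(K\subset Y^{\an}\) and \(s\geq0\), let \(K\times\DD_{s}\) be the compact set of points of \((\Aff^{1}_{Y})^{\an}\) over~\(K\) with \(|T|\leq s\). The sets \(V\times\BB_{r}\) with \(V\supset K\) and \(r>s\) form a neighborhood basis of it. Hence
\[
E_{Y}(K)\simeq E_{\Aff^{1}_{Y}}(K\times\DD_{s}).
\]
For \(s=0\), this says that \(E\) is taut. For \(s=1\), it says by Lemma~\ref{formula} that \(\Psi E(B)\simeq\Psi E(B[T]_{1})\) when \(B\) is finitely generated. Passing to filtered colimits and uniform completions, we get \(\Psi E\in\Fin(A)_{\DD}\).

Conversely, let \(F\in\Fin(A)_{\DD}\). The homotopy \(C\{T\}_{s}\to C\{T\}_{s}\{\lambda\}_{1}\) given by \(T\mapsto\lambda T\) shows that \(F(C)\simeq F(C\{T\}_{s})\) for every~\(s\). On \(\Cat{URing}_{A}\), the functor~\(\BB_{r}\) is the filtered union over \(s<r\) of the functors \(\{|T|\leq s\}\), and \(\Aff^{1}\) is their union over all~\(s\). Writing \(W(-)\) as a colimit of corepresentables, we see that \(\Phi F(W)\simeq\Phi F(W\times B)\) for \(B\in\Sigma\cup\{\Aff^{1}\}\). The equivalence now follows from Theorem~\ref{taut}.

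Let \(L\) be the localization from presheaves to \(\SH^{\an,\eff}_{\Sigma}(X)\). For a presheaf~\(E\) and \(F\in\Fin(A)_{\DD}\), we have
\[
\Map(\Psi E,F)\simeq\Map(E,\Phi F)\simeq\Map(LE,\Phi F)\simeq\Map(\Psi LE,F).
\]
So \(\Psi E\to\Psi LE\) is a reflection into \(\Fin(A)_{\DD}\). On presheaves, \(\Psi\) is symmetric monoidal for the pointwise tensor product, and it carries pullback along \(A\to A'\) to restriction. It follows that \(\Fin(A)_{\DD}\) is a symmetric monoidal localization of the full subcategory spanned by all the~\(\Psi E\), naturally in~\(A\), and that \(\Psi\) is compatible with the two localizations. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_b}]
Inverting~\(\TT\) in Theorem~\ref{compare}, we identify \(\Dan\) with \(\SH^{\an}_{\Sigma}\) on affine schemes. The latter is a coefficient system by Theorem~\ref{initial}, and in particular a Zariski sheaf.

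By Theorem~\ref{two} and Proposition~\ref{abs}, its \(2\)-category of kernels is freely generated by a homologically trivial smooth ring stack with an absolute value~\(N\) such that \(N^{-1}([0,r))\) is homologically trivial for every \(r>0\). By~\cite[Proposition~10.7]{Aoki}, for a homologically trivial smooth ring stack with an absolute value, this condition holds for every~\(r\) as soon as it holds for \(r=1\).
\end{proof}

\end{document}
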